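\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\SL}{{\rm SL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\calL}{\mathcal L}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\calZ}{\mathcal Z}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lie}{Lie}

\title[Complete reducibility for convex subsets is undecidable]
{Complete reducibility for convex subsets of spherical buildings is undecidable}
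\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split simple algebraic group of sufficiently large rank over a field $k$. We prove that no algorithm decides whether the convex hull of finitely many cocharacters in the spherical building of $G$ is completely reducible in the sense of Serre. The group, the number of cocharacters and the tori containing them may all be fixed, and $k$ may be finite. For infinite $k$ we deduce that there is a finite set of cocharacters whose closed convex hull is not completely reducible, although every polyhedral or semialgebraic convex set containing it is completely reducible. So the invariant-theoretic description of complete reducibility, which is available for subgroups and Lie subalgebras, has no effective extension to general convex subsets.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

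Let $G$ be a reductive group over a field $k$, with spherical building $\Delta(G)$. Following Serre \cite{serre}, a convex subset of $\Delta(G)$ is called \emph{completely reducible} if it contains an opposite of each of its points. For the convex sets which occur in the theory of algebraic groups, this property is governed by geometric invariant theory (GIT). For instance, a subalgebra $\mathfrak h$ of $\Lie(G)$ determines a convex subcomplex of $\Delta(G)$, and this subcomplex is completely reducible precisely when the $G(k)$-orbit of a generating tuple of $\mathfrak h$ is cocharacter-closed. When complete reducibility fails, a single cocharacter witnesses the failure and produces a semisimplification of $\mathfrak h$; see Bate, B\"ohm, Martin, R\"ohrle and Voggesberger \cite[\S 3, \S 5]{BBMRV}. It is a long-standing problem how much of this picture survives for convex subsets that are not subcomplexes.

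We show that for such subsets there is no effective criterion of any kind. Our main result (Theorem~\ref{thm:main}) says that if $G$ is split and simple of large rank, then it is undecidable whether the convex hull of a finite set of cocharacters is completely reducible. The same is true of the closed convex hull. This holds over every field, so it applies to one fixed finite building. When $k$ is infinite, it follows that a failure of complete reducibility need not be witnessed by any semialgebraic convex set (Theorem~\ref{thm:semialg}).

Two proposals for extending the theory of subcomplexes should be mentioned. The first is the strong form of Tits' Centre Conjecture \cite[\S 2.4]{serre}: a closed convex subset which is not completely reducible should contain a point fixed by its stabiliser. For subcomplexes of thick buildings this was proved by M\"uhlherr--Tits, Leeb--Ramos-Cuevas and Ramos-Cuevas \cite{MT}, \cite{LRC}, \cite{RC}, and for subsets of dimension at most $2$ by Balser--Lytchak \cite{BL}. Bate, Martin and R\"ohrle \cite{BMR} extended the methods of Kempf \cite{kempf} to attack the conjecture for a class of polyhedral convex sets, which includes those coming from GIT. The second proposal is a question of Kleiner and Leeb \cite[Question~1.5]{KL}, \cite[Question~1.1]{RC2}: does a convex subset which is not completely reducible always lie in a ball of radius $\pi/2$? The centre of such a ball would play the part of a destabilising cocharacter. Theorem~\ref{thm:semialg} shows that the answer is no, and that it remains no if balls are replaced by arbitrary semialgebraic convex sets that are not completely reducible. In particular, one cannot reach the setting of \cite{BMR} by enlarging a given convex set. We do not settle the strong Centre Conjecture itself.

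The source of undecidability is the emptiness problem for probabilistic automata of fixed size \cite{BC}, \cite{rote}, which we convert into a question about matrix products by a device of Blondel and Tsitsiklis \cite{BT}. Our convex sets lie in a product of trees. They are controlled by families of linear forms indexed by apartments, an idea related to the quasi-states of \cite{BMR} and to the dual description of separately convex hulls \cite{MP}. By way of contrast, convex hulls in two-dimensional CAT(0) complexes with one vertex can be computed by linear programming \cite{LMO}. An undecidability theorem concerning finite subsets of arbitrary CAT(0) spaces appears in \cite{finite}.

The main difficulty is that every coordinate used in the simulation must be covered in both directions by the convex hull when the automaton accepts a word. So there is no half-space which could be used to confine the hull when it does not. We confine it instead by a winning strategy in a game, introduced in Section~\ref{sec:cert}. Sections~\ref{sec:ineq} and \ref{sec:control} supply the two parts of the strategy, Section~\ref{sec:construction} combines them, and the theorems are proved in Section~\ref{sec:undec}.

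\section{Preliminaries}
\label{sec:prelims}

\subsection{Basic notation}
Inequalities between real vectors are understood coordinatewise. We write $\one$ for a vector all of whose entries are $1$, and $e_j$ for a standard basis vector. For a vector $u$ we put $\|u\|=\max_j|u_j|$ and $\osc(u)=\max_j u_j-\min_j u_j$. For $t\in\RR$ we put $t_+=\max(t,0)$.

\subsection{Cocharacters and convex subsets}
Let $G$ be a split reductive $k$-group. Its \emph{vector building} $V(G)$ is a union of apartments $Y(T)\otimes\RR$, where $T$ runs over the split maximal tori and $Y(T)$ is the cocharacter lattice; see \cite{rousseau}, \cite[\S 2]{BMR}. For semisimple $G$, the unit sphere of $V(G)$ is the spherical building $\Delta(G)$. Any two points $x,y$ lie in a common apartment, and $x+y$ and $tx$ for $t\geq 0$ do not depend on the apartment used to compute them. The points $x$ and $y$ are \emph{opposite} if $x+y=0$.

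A \emph{convex cone} is a subset of $V(G)$ which contains $0$ and is closed under these two operations. Convex cones correspond bijectively to convex subsets of $\Delta(G)$, that is, to subsets containing the geodesic between any two of their points which are not opposite. The convex hull of a set $S$ corresponds to the smallest convex cone $\cone(S)$ containing $S$. A convex cone is \emph{completely reducible} if it contains an opposite of each of its points. Every apartment contains an opposite of every point of $V(G)$, so a convex cone containing an apartment is completely reducible.

\subsection{Products of stars}
Let $C=\{0,1,\dots,n\}$; its elements are called \emph{colours}. The \emph{star} on $C$ consists of copies of $\RR_{\geq 0}$ glued at $0$: one \emph{positive} ray, and one ray for each colour. Any two rays form a line, and we add two points of the star inside a line containing them. For a finite set $N$, let $X$ be the product of copies of this star indexed by $N$, with coordinatewise operations. Convex cones in $X$ are defined as above.

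\begin{ex}
Addition is not associative. If $x,y,z$ are unit vectors on three different rays of a star, then $(x+y)+z=z$ and $x+(y+z)=x$. This is why convex hulls can be complicated.
\end{ex}

A \emph{colouring} is an element $A\in C^N$. Let $X_A$ be the set of $x\in X$ such that each $x_j$ lies on the positive ray or on the ray $A_j$. We identify $X_A$ with $\RR^N$, taking the coloured rays to be negative. For $i\in C$ we write $X_i$ for the set $X_A$ belonging to the constant colouring $i$. Every point of $X$ has an opposite in $X_0$.

\begin{lem}
\label{lem:embed}
Given $N$ and $C$, there is $\rho_0$ with the following property. If $G$ is a split simple group of rank at least $\rho_0$ over a field $k$, then $X$ embeds in $V(G)$ as a closed convex cone, compatibly with sums and scalar multiples, and each $X_A$ is mapped by a rational linear map into an apartment. If $k$ is infinite, the embedding can be chosen so that it extends to $E\times X$ for a vector space $E$ spanned by cocharacters, and each $E\times X_A$ is an apartment of $V(G)$.
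\end{lem}

\begin{proof}
Choose $e\geq 1$ with $2^e\geq |C|$. Let $k'=k$ if $k$ is infinite, and let $k'/k$ have degree $e$ otherwise. Put $e'=[k':k]$. Assign distinct $k'$-lines in $k'^2$ to the rays of the star. Send the point of length $t$ on a ray to the real filtration of the $k$-space $k'^2$ which has weight $t$ on the corresponding line and weight $-t$ on the quotient. Any two of the lines are complementary, so this map respects sums and is isometric up to a scalar. Taking direct sums embeds $X$ in $V(\SL_{2e'|N|})$. The image is closed, since $X$ is complete.

Take $\rho_0=\max(9,2e|N|)$. Then $G$ is classical and has a Levi subgroup of type $A_{2e'|N|-1}$, whose vector building is a closed convex cone in $V(G)$. This gives the embedding. If $k'=k$, then the image of $\SL_2^N$ is the derived group of a Levi subgroup $L$ of $G$, and we take $E$ to be the span of the central cocharacters of $L$.
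\end{proof}

\subsection{Products of matrices}
Put $d=18$. For matrices $Q_1,Q_2$ and a word $w$ in the letters $1,2$, possibly empty, let $Q_w$ be the corresponding product. The following is \cite[Thm.~1(c)]{rote}; for an earlier version with larger matrices, see \cite{BC}.

\begin{thm}
\label{thm:pfa}
No algorithm decides, given rational stochastic $d\times d$ matrices $Q_1,Q_2$, a rational probability row vector $\omega$ and a column vector $\chi\in\{0,1\}^d$, whether $\omega Q_w\chi>1/d$ for some word $w$.
\end{thm}

We call $(Q_1,Q_2,\omega,\chi)$ an \emph{automaton}, and say that it \emph{accepts} such a word $w$.

\begin{defn}
A \emph{system} is a quadruple $M=(M_0,M_1,M_2,M_3)$ of non-negative rational $d\times d$ matrices with row sums at most $2$, such that $M_0$ is the identity. It is \emph{contracting} if there are products of the $M_a$ arbitrarily close to $0$. It is \emph{persistent} if there is a non-empty set $\calV\subseteq[1,2]^d$ such that for every $v\in\calV$ and every $a$ there exists $v^a\in\calV$ with $v^a\leq M_av$.
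\end{defn}

The next construction is adapted from \cite{BT}.

\begin{lem}
\label{lem:system}
From an automaton one can compute a system which is contracting if the automaton accepts some word, and persistent otherwise.
\end{lem}

\begin{proof}
Put $g=2\cdot\one-\chi$, $M_1=Q_1$, $M_2=Q_2$ and $M_3=g\omega/(2-1/d)$. Then
\[
M_3Q_wg=\frac{2-\omega Q_w\chi}{2-1/d}\,g .
\]
If $w$ is accepted, the scalar on the right is less than $1$. As $g\geq\one$, the powers of $M_3Q_w$ then tend to $0$. If no word is accepted, let $\calV$ be the set of all $Q_wg$. This subset of $[1,2]^d$ is stable under $M_0,M_1,M_2$, and $M_3v\geq g$ for all $v\in\calV$.
\end{proof}

\section{Colourings and certificates}
\label{sec:cert}

For a colouring $A$, define $\pi_A\colon X\to X_A=\RR^N$ by replacing $x_j$ with $0$ whenever $x_j$ lies on a coloured ray other than $A_j$. This map is continuous and commutes with scalar multiples.

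\begin{defn}
\label{defn:cert}
A \emph{certificate} for $S\subseteq X$ is a non-empty set $\calZ$ of pairs $(A,z)$, where $A$ is a colouring and $z\in\RR_{>0}^N$, such that the following hold for all $(A,z)\in\calZ$:
\begin{itemize}
\item[(a)] $z\cdot\pi_A(y)\geq 0$ for all $y\in S$;
\item[(b)] if $A'$ differs from $A$ only at $j$, then there exists $(A',z')\in\calZ$ such that $z'_j\leq z_j$ and $z'$ agrees with $z$ away from $j$.
\end{itemize}
\end{defn}

\begin{lem}
\label{lem:cert}
If $S$ has a certificate, then the closure of $\cone(S)$ contains no opposite of $\one$.
\end{lem}

\begin{proof}
Let $K$ be the set of $x\in X$ such that $z\cdot\pi_A(x)\geq 0$ for all $(A,z)\in\calZ$. It is closed, contains $S$ and is stable under scalar multiples. We show that it is stable under sums. Let $x,x'\in K$, put $y=x+x'$, and let $(A,z)\in\calZ$. We choose a colouring $A'$ with
\begin{equation}
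\label{eqn:recolour}
\pi_{A'}(x)_j+\pi_{A'}(x')_j\leq\pi_A(y)_j\quad\text{for all } j.
\end{equation}

If $\pi_A(y)_j<0$, take $A'_j=A_j$. One summand, say $x_j$, lies on the ray $A_j$. If $x'_j$ lies on that ray or on the positive ray, then equality holds in \eqref{eqn:recolour}. Otherwise the left side is $-|x_j|$ and the right side is $-|x_j|+|x'_j|$.

Now suppose $\pi_A(y)_j\geq 0$. If both $x_j$ and $x'_j$ lie on the positive ray, any colour will do. If not, let $A'_j$ be the colour of one which does not. If the other lies on the positive ray, then the left side of \eqref{eqn:recolour} is either negative or equal to the right side. If neither lies on the positive ray, the left side is negative.

By repeated use of (b) there exists $(A',z')\in\calZ$ such that $z'\leq z$, and $z'_j=z_j$ whenever $\pi_A(y)_j<0$. Hence
\[
z\cdot\pi_A(y)\geq z'\cdot\pi_A(y)\geq z'\cdot\pi_{A'}(x)+z'\cdot\pi_{A'}(x')\geq 0.
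\]
So $K$ contains the closure of $\cone(S)$. An opposite of $\one$ is the point $-\one$ of some $X_A$. By (b), every colouring occurs in $\calZ$, so this point is not in $K$.
\end{proof}

\begin{rem}
\label{rem:game}
We construct certificates by playing a game. A position is a pair $(A,z)$. In a \emph{move}, an opponent changes the colour of one coordinate $j$; we say that $j$ is \emph{moved}. We respond by lowering its value $z_j$, or leaving it unchanged. Our response may depend on the whole history. If we can maintain positivity of $z$ and condition (a) against every sequence of moves, then the positions that can arise form a certificate.
\end{rem}

In the other direction we use the following observation. For a convex cone $K\subseteq X$, let $D_A\subseteq\RR^N$ be the dual cone of $K\cap X_A$.

\begin{lem}
\label{lem:freeze}
Suppose $K$ contains every $e_j$. Let $z\in D_0$ and $\tau\in N$. Then there exists $z'$ with $0\leq z'\leq z$ and $z'_\tau=z_\tau$, such that $z'\in D_A$ for every colouring $A$ with $A_\tau=0$.
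\end{lem}

\begin{proof}
Each $D_A$ is a closed subset of $\RR^N_{\geq 0}$. Let $H=\{x\in\RR^N\mid x_j\geq 0\text{ for }j\neq\tau\}$, and suppose $A_\tau=A'_\tau=0$. The copies of $H$ in $X_A$ and in $X_{A'}$ are the same subset of $X$. So any element of $D_A$ is non-negative on $(K\cap X_{A'})\cap H$. The cones $K\cap X_{A'}$ and $H$ have the common interior point $\one$, so the dual of their intersection is the sum of their duals \cite[Cor.~16.4.2]{rock}. Thus an element of $D_A$ can be moved into $D_{A'}$ by lowering coordinates other than $\tau$. Starting from $z$, do this repeatedly, running cyclically through all colourings with $A_\tau=0$. The resulting sequence is decreasing and non-negative, and we take $z'$ to be its limit.
\end{proof}

\section{Matrix products and linear inequalities}
\label{sec:ineq}

Fix a system $M$. Let $I$ be a set of $\kappa=4(d+1)$ indices, and write $z\in\RR^I$ as $(t_a,f_a)_{0\leq a\leq 3}$ with $t_a\in\RR$ and $f_a\in\RR^d$. Let $P\subseteq\RR^I_{\geq 0}$ be the cone defined by
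\begin{equation}
\label{eqn:P}
t_a\leq 8t_b\quad(a\neq b),\qquad z_j\leq 32z_{j'}\quad(j\neq j').
\end{equation}
Let $\calL$ be the set of triples $\ell=(a,b,i)$ with $0\leq a,b\leq 3$, $a\neq b$ and $1\leq i\leq d$. We regard $\ell$ as the linear form
\[
\ell(z)=\tfrac1{64}\bigl(\tfrac18M_bf_a-f_b\bigr)_i .
\]
Let $I(\ell)$ be obtained from $I$ by removing the index of $t_a$. The coefficients of $\ell$ have absolute value at most $1$ and vanish outside $I(\ell)$.

\begin{lem}
\label{lem:contracting}
Suppose $M$ is contracting. Let $D\subseteq P$, and suppose that for every $z\in D$ and every $a$ there exists $z'\in D$ such that $z'\leq z$, $t'_a=t_a$, and $\ell(z')\geq 0$ for all $\ell$ of the form $(a,b,i)$. Then $D\subseteq\{0\}$.
\end{lem}

\begin{proof}
Call a pair $(a,v)$ \emph{attained} if some $z\in D$ has $t_a>0$ and $f_a\leq t_av$. If $D$ has a non-zero element, then $(0,32\cdot\one)$ is attained, by \eqref{eqn:P}. Suppose $(a,v)$ is attained by $z$, and take $z'$ as in the statement. For $b\neq a$ we have $t'_b\geq t_a/8>0$ and
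\[
f'_b\leq\tfrac18M_bf'_a\leq\tfrac18t_aM_bv\leq t'_bM_bv,
\]
so $(b,M_bv)$ is attained. Since $M_0$ is the identity, any product $\Pi$ of the $M_a$ can be written so that consecutive indices differ. Hence $(b,32\,\Pi\one)$ is attained for some $b$. By \eqref{eqn:P} this forces $\Pi\one\geq\one/1024$, which is impossible for $\Pi$ close to $0$.
\end{proof}

For a persistent system we show that whenever $\ell(z)$ is negative, there is a comparable amount of room to lower the coordinates in $I(\ell)$.

\begin{lem}
\label{lem:persistent}
Suppose $M$ is persistent. There are a non-empty set $\calW\subseteq P\setminus\{0\}$ and a map $\delta\colon\RR^I_{\geq 0}\to\RR^I_{\geq 0}$ such that:
\begin{itemize}
\item[(a)] $\delta(z)\leq z/2$, and $\delta$ is Lipschitz with a constant independent of $M$;
\item[(b)] if $z\in\calW$ and $z-\delta(z)\leq z'\leq z$, then $z'\in\calW$;
\item[(c)] $\ell(z)+\frac12\sum_{j\in I(\ell)}\delta_j(z)\geq 0$ for all $z\in\calW$ and $\ell\in\calL$.
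\end{itemize}
\end{lem}

\begin{proof}
Put $t=\max_at_a$ and $\epsilon_a=\sum_{b\neq a}(t_b-t/8)_+$. Define the \emph{floor} $\phi_j$ of a coordinate to be
\[
\max\bigl(t/8,\|z\|/32\bigr)\ \text{ for } t_b,\qquad
\min\Bigl(2t,\ \min_{a\neq b}\bigl(\tfrac18(M_bf_a)_i+16\epsilon_a\bigr)\Bigr)\ \text{ for }(f_b)_i .
\]
Set $\delta_j(z)=\frac12(z_j-\phi_j)_+$. Then (a) holds, because the row sums of the $M_b$ are at most $2$.

Fix $\calV$ and the vectors $v^a$ as in the definition of persistence. Let $\calW$ be the set of strictly positive $z$ such that each $t_b$ is at least its floor, and such that there exist $v_0,\dots,v_3\in\calV$ with
\begin{equation}
\label{eqn:W}
f_a\geq t_av_a\quad\text{and}\quad f_b\geq\min(t_b,t_a/4)\,v_a^b\qquad\text{for all }a\neq b.
\end{equation}
Then $\calW\subseteq P$, and $\calW$ contains the point with $t_a=1$ and $f_a=2\cdot\one$ for all $a$.

(b). We have $z'_j\geq\min(z_j,\phi_j)$ for all $j$. The floor of $t_b$ does not increase on passing from $z$ to $z'$, so the first condition for $\calW$ is preserved. The right sides in \eqref{eqn:W} increase with the $t_a$, so it suffices to verify \eqref{eqn:W} for the new vectors $f'_a$ and the old numbers $t_a$. All entries of these right sides are at most $2t$. If $\epsilon_a>t/8$ for every $a$, then all entries of the $f_b$ have floor $2t$, and we are done.

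Otherwise $\epsilon_a\leq t/8$ for some $a$. Then $t_b\leq t/4$ for $b\neq a$, so $t_a=t$, and $\epsilon_b\geq 7t/8$ for $b\neq a$. The entries of $f_a$ have floor $2t$, so $f'_a\geq t_av_a$. For $b\neq a$, \eqref{eqn:W} gives $f_b\geq t_bv_a^b$. Moreover
\[
t_bv_a^b\leq(t/8+\epsilon_a)v_a^b\leq\tfrac18M_bf_a+2\epsilon_a\one ,
\]
so the entries of $t_bv_a^b$ do not exceed the floors of $f_b$. Hence $f'_b\geq t_bv_a^b$. Now keep $v_a$, and replace $v_b$ by $v_a^b$ for each $b\neq a$. The only inequalities left to check are $f'_c\geq\min(t_c,t_b/4)v_b^c$ with $b\neq a$. Here the entries on the right are at most $t/8$, and those on the left are at least $t_c\geq t/8$.

(c). Let $\ell=(a,b,i)$. We must show that
\[
(f_b)_i-\tfrac18(M_bf_a)_i\leq 32\sum_{j\in I(\ell)}\delta_j .
\]
Suppose $\|z\|\leq 4t$. Then the $\delta_j$ belonging to the $t_c$ with $c\neq a$ add up to $\epsilon_a/2$. The left side is at most $16\epsilon_a+2\delta_{j_0}$, where $j_0$ is the index of $(f_b)_i$, so the inequality holds. If $\|z\|>4t$, then $\|z\|$ is an entry $z_j$ of some $f_c$, and $\delta_j\geq\|z\|/4$. The left side is at most $\|z\|$, so the inequality holds again.
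\end{proof}

\section{Control coordinates}
\label{sec:control}

Put $q=|\calL|$, and let $n\geq 3$ be an integer, to be chosen in Lemma~\ref{lem:rounds}. Let $J=\calL\times\{1,\dots,n\}$. We regard $J$ as an array with rows indexed by $\calL$ and with columns $J_i=\calL\times\{i\}$. Let $w_{\ell b}=2$ if $\ell=b$ and $w_{\ell b}=1$ otherwise. For $\ell\in\calL$ and $1\leq i\leq n$, define a linear form on $\RR^J$ by
\[
c_{\ell,i}(u)=\sum_{b\in\calL}w_{\ell b}\sum_{i'\neq i}(u_{b,i}-u_{b,i'}).
\]
Its coefficients are positive on $J_i$, and are $-1$ or $-2$ elsewhere. We have
\begin{equation}
\label{eqn:c}
\sum_{i=1}^nc_{\ell,i}=0,\qquad |c_{\ell,i}(u)|\leq 2qn\osc(u).
\end{equation}
The matrix $w$ is invertible. For an array $\zeta\in\RR^J$, put $U\zeta=\frac1nw^{-1}\zeta$. Then
\begin{equation}
\label{eqn:U}
c_{\ell,i}(U\zeta)=\zeta_{\ell,i}-\frac1n\sum_{i'=1}^n\zeta_{\ell,i'}.
\end{equation}

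In this section we play the game of Remark~\ref{rem:game} on $J$, with arbitrary real values $u\in\RR^J$. An index $i\in\{1,\dots,n\}$ is \emph{active} if every coordinate of $J\setminus J_i$ has colour $i$. At most one index is active at a time. A move \emph{activates} $i$ if $i$ is active after it but not before it; the coordinate moved then lies outside $J_i$.

By \eqref{eqn:c}, no vector makes all the $c_{\ell,i}$ positive. The next lemma says that we can still keep those belonging to the active index positive, while keeping all entries of $u$ close together.

\begin{lem}
\label{lem:rounds}
The integer $n$ can be chosen so that the following holds. Let $\gamma_0,\gamma_1,\dots$ be positive numbers with $\gamma_r/2\leq\gamma_{r+1}\leq\gamma_r$. Suppose that a move has just activated an index, and that before our response $\osc(u)\leq\gamma_0/(4qn)$. Put $\mu_0=\min_pu_p-\gamma_0$. There are numbers $\mu_r$, depending only on $\mu_0,\gamma_0,\dots,\gamma_r$, with
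\[
\gamma_{r+1}\leq\mu_r-\mu_{r+1}\leq 2\gamma_r,
\]
and a strategy for responding to this move and all later ones, as follows. The play is divided into finitely or infinitely many rounds $0,1,\dots$, each beginning with an activating move, and after every response in round $r$ we have:
\begin{itemize}
\item[(a)] $\mu_r-\gamma_r\leq u_p\leq\mu_r+6\gamma_r$ for all $p\in J$;
\item[(b)] if $i$ is active, then $c_{\ell,i}(u)\geq\gamma_r/2$ for all $\ell\in\calL$.
\end{itemize}
\end{lem}

\begin{proof}
Take $n=s^4$, where $s$ is an integer which is large in terms of $q$. Write $\mu,\gamma$ for the parameters of the current round. We arrange that the first response of each round produces a position of the following kind.
\begin{itemize}
\item[$(*)$] An index $i_0$ is active, and $c_{\ell,i_0}(u)\geq\gamma/2$ for all $\ell$. One coordinate $p_0\notin J_{i_0}$ has value $\mu$. All other values lie in $[\mu+\gamma,\mu+6\gamma]$, and those in $J_{i_0}$ are at most $\mu+2\gamma$.
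\end{itemize}
To begin round $0$, lower the coordinate just moved to $\mu_0$. This raises $c_{\ell,i_0}(u)$ by at least $\gamma_0$, so $(*)$ follows from \eqref{eqn:c}.

\smallskip
\emph{The strategy during a round.} Put
\[
\beta=12q\gamma/s^3,\qquad\eta=7s^3\gamma/(n-1).
\]
For large $s$, both are at most $\gamma/4$. Call a coordinate \emph{old} if it lies outside $J_{i_0}\cup\{p_0\}$ and has not yet been moved in this round. Old coordinates have colour $i_0$.

At first, we lower each moved coordinate outside $J_{i_0}$ to $\mu$, and leave the values in $J_{i_0}$ alone. We continue up to the moment $\sigma$ at which exactly $s^3$ old coordinates remain. Call an index $i\neq i_0$ \emph{exempt} if, at time $\sigma$, it is the colour of some coordinate of $J_{i_0}$ or of at least $s^2$ coordinates of $J$. There are at most $q+qs^2$ exempt indices, so their columns contain at most $2q^2s^2$ coordinates. After time $\sigma$, when a coordinate of $J_i$ is moved, we replace its value by the minimum of that value and
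\begin{equation}
\label{eqn:rule}
\begin{cases}
\mu+\eta&\text{if $i=i_0$ or $i$ is active},\\
\mu&\text{if $i$ is exempt and not active},\\
\mu-\beta&\text{otherwise.}
\end{cases}
\end{equation}
The next round begins at the first move which activates an index other than $i_0$ and leaves no old coordinates. Until then (a) clearly holds.

Suppose a move activates some $i\neq i_0$. All remaining old coordinates lie in $J_i$, so time $\sigma$ has passed. If the round continues, then $J_i$ contains an old coordinate and no other column does. Hence at most one index $i_1\neq i_0$ is ever active during the round. Call the coordinates of $J_{i_0}$, and those of $J_{i_1}$ if $i_1$ exists, \emph{special}. There are at most $2q$ of them, and the first clause of \eqref{eqn:rule} is applied only to them. Once an index other than $i_0$ has been activated, all non-special values are at most $\mu$.

\smallskip
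\emph{Proof of \textup{(b)}.} Up to time $\sigma$, the numbers $c_{\ell,i_0}(u)$ can only increase. Afterwards the values in $J_{i_0}$ are at least $\mu+\eta$, and at most $s^3$ other values exceed $\mu$. So each row contributes at least $(n-1)\eta-6s^3\gamma=s^3\gamma$ to $c_{\ell,i_0}(u)$.

Now suppose $i_1$ is active. When it was last activated, $J_{i_1}$ contained an old coordinate. By \eqref{eqn:rule}, this coordinate still has value at least $\mu+\eta$. Its row contributes at least $(7s^3-12q)\gamma$ to $c_{\ell,i_1}(u)$. Every other row contributes at least $-2(n\beta+12q\gamma)=-24q(s+1)\gamma$. So (b) holds for large $s$.

\smallskip
\emph{Passing to the next round.} Suppose a move activates $i\neq i_0$ and leaves no old coordinates. First apply \eqref{eqn:rule}. All values outside $J_{i_0}$ are now at most $\mu+\eta$. We claim that
\begin{equation}
\label{eqn:deficit}
c_{\ell,i}(u)\geq-\gamma/4\quad\text{for all }\ell.
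\end{equation}

Suppose $i$ is exempt. Then the values in $J_i$ are at least $\mu$. A difference $u_{b,i}-u_{b,i'}$ can therefore be negative only if $(b,i')$ is special, and these differences contribute at least $-4q\gamma-2q\eta\geq-6q\gamma$ in total. The $s^3$ coordinates which were old at time $\sigma$ have all been moved since. At least $s^3-2q^2s^2-2q\geq s^3/2$ of them are neither special nor in exempt columns, and so have value $\mu-\beta$. They contribute at least $\beta s^3/2=6q\gamma$. Thus $c_{\ell,i}(u)\geq 0$.

Suppose $i$ is not exempt. The values in $J_i$ are at least $\mu-\beta$. Every coordinate outside $J_i$ now has colour $i$. So all coordinates of $J_{i_0}$ have been moved since time $\sigma$, and have values at most $\mu+\eta$. Also, fewer than $s^2$ coordinates outside $J_i$ have not been moved since time $\sigma$. A value outside $J_i$ which exceeds $\mu-\beta$ belongs to one of these, or to an exempt column, or to a special coordinate. Only special values exceed $\mu$. Hence
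\[
c_{\ell,i}(u)\geq-2\beta(s^2+2q^2s^2+2q)-4q\eta .
\]
The right side is $O(\gamma/s)$, which proves \eqref{eqn:deficit} for large $s$.

Let $\gamma'$ be the next term of the sequence $(\gamma_r)$, and put $\mu'=\mu-\beta-\gamma'$. Complete the response by lowering the coordinate just moved to $\mu'$. This raises each $c_{\ell,i}(u)$ by at least $\gamma'$, so that $c_{\ell,i}(u)\geq\gamma'-\gamma/4\geq\gamma'/2$. All other values lie between $\mu-\beta=\mu'+\gamma'$ and $\mu+2\gamma\leq\mu'+6\gamma'$. Those in $J_i$ are at most $\mu+\eta\leq\mu'+2\gamma'$. So $(*)$ holds for the new round.
\end{proof}

We fix such an $n$ from now on. It does not depend on $M$.

\section{The convex set attached to a system}
\label{sec:construction}

Take $N=I\sqcup J$ and $C=\{0,\dots,n\}$, and let $X$ be the corresponding product of stars. We write elements of $\RR^N$ as pairs $(z,u)$. For $\ell\in\calL$, define linear forms on $\RR^I$ by
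\[
m_{\ell,1}(z)=m_{\ell,2}(z)=-\sum_{j\in I(\ell)}z_j,\qquad
m_{\ell,3}(z)=\ell(z)+2\sum_{j\in I(\ell)}z_j,
\]
and put $m_{\ell,i}=0$ for $3<i\leq n$. Then $\sum_im_{\ell,i}=\ell$, and the coefficients of $m_{\ell,3}$ lie in $[0,3]$. Let $R$ be a positive integer, which is chosen in the proof of Proposition~\ref{prop:noncr}.

\begin{defn}
\label{defn:S}
For a system $M$, let $S(M)\subseteq X$ consist of:
\begin{itemize}
\item[(i)] the vectors $e_j$ for $j\in N$;
\item[(ii)] the points of $X_0$ given by the coefficient vectors of the forms $8t_b-t_a$ for $a\neq b$, of $32z_{j'}-z_j$ for $j\neq j'$ in $I$, and of $Rz_j-u_p$ for $j\in I$ and $p\in J$;
\item[(iii)] for $\ell\in\calL$ and $1\leq i\leq n$, the point $y_{\ell,i}$ of $X_i$ given by the coefficient vector of $m_{\ell,i}(z)+c_{\ell,i}(u)$.
\end{itemize}
\end{defn}

\begin{prop}
\label{prop:cr}
If $M$ is contracting, then $\cone(S(M))$ contains $X_0$.
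\end{prop}

\begin{proof}
Let $K=\cone(S(M))$, and let $D$ be the projection of the dual cone $D_0$ to $\RR^I$. By (i) and (ii), $D\subseteq P$. Let $(z,u)\in D_0$, let $\tau$ be the index of $t_a$, and take $(z',u')$ as in Lemma~\ref{lem:freeze}. If $\ell$ has first entry $a$, then the $\tau$-coordinate of each $y_{\ell,i}$ is zero. So $y_{\ell,i}\in X_A$ for some $A$ with $A_\tau=0$, whence $m_{\ell,i}(z')+c_{\ell,i}(u')\geq 0$. Summing over $i$ gives $\ell(z')\geq 0$. Thus $D=\{0\}$ by Lemma~\ref{lem:contracting}. Since $0\leq u_p\leq Rz_j$ on $D_0$, we get $D_0=\{0\}$. A convex cone in $\RR^N$ with trivial dual is the whole space.
\end{proof}

\begin{prop}
\label{prop:noncr}
The integer $R$ can be chosen so that $S(M)$ has a certificate for every persistent system $M$.
\end{prop}

\begin{proof}
Take $\calW$ and $\delta$ from Lemma~\ref{lem:persistent}. We give a strategy which maintains the following conditions on the position $(A,(z,u))$.
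\begin{itemize}
\item[(C1)] $z\in\calW$, and $u_p\leq Rz_j$ for all $p\in J$ and $j\in I$.
\item[(C2)] $\min_pu_p\geq 2qn\osc(u)+\kappa\|z\|$.
\item[(C3)] If $i$ is active, then $(z,u)\cdot\pi_A(y_{\ell,i})\geq 0$ for all $\ell$.
\end{itemize}
These are sufficient. Indeed, all values are positive by (C1) and (C2). The map $\pi_A$ only replaces some negative coefficients by $0$, so (C1) deals with the points in Definition~\ref{defn:S}(i) and (ii). The coordinates in $I$ always contribute at least $-\kappa\|z\|$ to $(z,u)\cdot\pi_A(y_{\ell,i})$. Those in $J$ contribute $c_{\ell,i}(u)$ if $i$ is active, and at least $c_{\ell,i}(u)+\min_pu_p$ otherwise. So (C2) and \eqref{eqn:c} deal with the indices which are not active.

The strategy alternates between \emph{descents}, in which $z$ is fixed and $u$ is lowered to match its size, and \emph{working periods}, in which $z$ is lowered. Any of these may last for ever. Put $h=2\kappa$. We use further positive constants $B,\nu,\Lambda$, with $\nu$ and $\Lambda$ integers and $2^\nu h\geq 4qnB$; they are fixed at the end of the proof.

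Start with the constant colouring $0$, any $z\in\calW$, and $u=\Lambda\|z\|\one$. Change no values until the first activating move, which begins the first descent.

\smallskip
\emph{Descents.} A descent begins at an activating move. Put $Z=\|z\|$. We will have, before responding,
\begin{equation}
\label{eqn:entry}
\osc(u)\leq BZ,\qquad\Lambda Z\leq u_p\leq 5\Lambda Z\quad(p\in J).
\end{equation}
Apply Lemma~\ref{lem:rounds} to $u$ with $\gamma_0=2^\nu hZ$. Take $\gamma_r=\gamma_0$ up to and including the first index $r_1$ with $\mu_{r_1}\leq\Lambda Z$, and take $\gamma_r=2^{r_1-r}\gamma_0$ afterwards. Denote by $\bar u$ the vector maintained by this strategy. Every $\mu_r$ is at least $\Lambda Z-6\gamma_0$, so at all times
\begin{equation}
\label{eqn:ubar}
\bar u_p\geq\Lambda Z-7\gamma_0,\qquad\osc(\bar u)\leq 7\gamma_0 .
\end{equation}
From round $r_1+\nu$ onwards we have $\gamma_r\leq hZ$, and so
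\begin{equation}
\label{eqn:ubar2}
\bar u_p\leq(\Lambda+6h)Z,\qquad\osc(\bar u)\leq 7hZ .
\end{equation}
The descent consists of the rounds before round $r_1+\nu$. During it we keep $z$ fixed and put $u=\bar u$. Condition (C3) holds because $\gamma_r/2\geq\kappa Z$.

\smallskip
\emph{Working periods.} The working period starts at the move which begins round $r_1+\nu$. We keep the value of $Z$ from the preceding descent, and we continue to update $\bar u$. The period is divided into \emph{stages}. Every activating move begins a new stage, unless $\|z\|\leq Z/2$ at that moment, in which case it begins the next descent instead.

Consider a stage which begins with the activation of $i$. No other index is active during this stage. Let $A^*$ and $z^*$ be the colouring and the value of $z$ at its start, and write $\delta_j=\delta_j(z^*)$. The first time a coordinate $j\in I$ is moved in this stage, we lower $z_j$ by $\delta_j/6$ if $i=3$, and by $\delta_j$ otherwise. We ignore later moves of $j$ in the same stage. By Lemma~\ref{lem:persistent}, $z$ stays in $\calW$ and $\|z\|\geq Z/4$.

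Attach to the stage the array $\zeta\in\RR^J$ with entries
\begin{align*}
\zeta_{\ell,i'}&=\sum_{j\in I(\ell)}z^*_j\ -\sum_{j\in I(\ell),\ A^*_j\neq i'}\delta_j\qquad(i'=1,2),\\
\zeta_{\ell,3}&=-m_{\ell,3}(z^*)+\frac12\sum_{j\in I(\ell)}\delta_j,
\end{align*}
and $\zeta_{\ell,i'}=0$ for $i'>3$. Each $A^*_j$ differs from at least one of $1$ and $2$, so Lemma~\ref{lem:persistent}(c) gives
\begin{equation}
\label{eqn:zetasum}
\sum_{i'=1}^n\zeta_{\ell,i'}\leq-\ell(z^*)-\frac12\sum_{j\in I(\ell)}\delta_j\leq 0 .
\end{equation}

Throughout the stage, the coordinates in $I$ contribute at least $-\zeta_{\ell,i}$ to $(z,u)\cdot\pi_A(y_{\ell,i})$. For $i=1,2$, this is because a coordinate which has colour $i$ now, but did not have it at the start, has been lowered by $\delta_j$. For $i=3$ it is because the coefficients of $m_{\ell,3}$ lie in $[0,3]$ and vanish outside $I(\ell)$. For $i>3$ it is trivial. So (C3) will follow if we ensure that
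\begin{equation}
\label{eqn:deliver}
c_{\ell,i}(u)\geq\zeta_{\ell,i}\quad\text{for all $\ell$, whenever $i$ is active.}
\end{equation}

We do this by adding corrections to $\bar u$. At the start of each stage, let $\xi$ be its array $\zeta$ minus the array of the previous stage; for the first stage of the period let $\xi=\zeta$. If $\xi\neq 0$, start a new copy of the strategy of Lemma~\ref{lem:rounds}, with initial vector $-U\xi$ and with parameters $8qn\|U\xi\|\,2^{-r}$, $r\geq 0$. This copy runs until the period ends. Its current vector plus $U\xi$ is the \emph{correction} $v$ belonging to the stage. Thus $v$ starts at $0$, and changes only by lowering the coordinate just moved. By Lemma~\ref{lem:rounds},
\[
-B_1\|\xi\|\one\leq v\leq 0,\qquad c_{\ell,i'}(v)\geq c_{\ell,i'}(U\xi)\ \text{ whenever $i'$ is active},
\]
where $B_1$ depends only on $q$ and $n$. We take $u$ to be the sum of $\bar u$ and all corrections begun in the current period. These are legal responses. The arrays $\xi$ add up to the current array $\zeta$, and $c_{\ell,i}(\bar u)\geq 0$ when $i$ is active. Hence $c_{\ell,i}(u)\geq c_{\ell,i}(U\zeta)$ when $i$ is active, and \eqref{eqn:deliver} follows from \eqref{eqn:U} and \eqref{eqn:zetasum}.

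Next we bound the sum of the corrections. Suppose consecutive stages start at $z^*$ and $z^{**}$. If $j\in I$ has changed colour in between, then $\delta_j(z^*)\leq 6(z^*_j-z^{**}_j)$. Since $\delta$ is Lipschitz, it follows that
\[
\|\xi\|\leq B_2\sum_{j\in I}(z^*_j-z^{**}_j)
\]
for a constant $B_2$. Enlarging $B_2$, we also have $\|\xi\|\leq B_2Z$ for the first stage. The sum over all stages telescopes, so the entries of $u-\bar u$ lie in $[-B_3Z,0]$, where $B_3=B_1B_2(\kappa+1)$. Note that $B_3$ is independent of $M$, $B$, $\nu$ and $\Lambda$.

\smallskip
\emph{Choice of constants.} Put $B=4(7h+B_3)$, choose $\nu$ with $2^\nu h\geq 4qnB$, and put $B_4=7\cdot 2^\nu h+B_3$. Choose
\[
\Lambda\geq\max\bigl(24h,\ 4qnB_4+2\kappa\bigr),\qquad R=640\Lambda .
\]
By \eqref{eqn:entry} and \eqref{eqn:ubar}, throughout a descent and the following working period we have
\[
\tfrac12\Lambda Z\leq(\Lambda-B_4)Z\leq u_p\leq 5\Lambda Z,\qquad\osc(u)\leq B_4Z,\qquad Z/4\leq\|z\|\leq Z .
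\]
This gives (C2). It also gives (C1), since $z_j\geq\|z\|/32\geq Z/128$.

It remains to check \eqref{eqn:entry}. It is clear for the first descent. When a working period ends, the new value $Z'=\|z\|$ lies in $[Z/4,Z/2]$. By the last display and \eqref{eqn:ubar2},
\[
\osc(u)\leq(7h+B_3)Z\leq BZ',\qquad\Lambda Z'\leq u_p\leq(\Lambda+6h)Z\leq 5\Lambda Z' .
\]
So the next descent can begin from the current vector $u$, and we discard $\bar u$ and the corrections. This completes the proof.
\end{proof}

\section{Undecidability}
\label{sec:undec}

We can now prove the main theorem. Cocharacters of a fixed torus are given by their coordinates with respect to a fixed basis of its cocharacter lattice.

\begin{thm}
\label{thm:main}
There are integers $\rho_0$ and $s_0$ with the following property. Let $k$ be any field, and let $G$ be a split simple $k$-group of rank at least $\rho_0$. Then there are split maximal tori $T_1,\dots,T_{s_0}$ of $G$ such that no algorithm decides, given non-zero $\lambda_i\in Y(T_i)$ for $1\leq i\leq s_0$, whether the convex hull of $\lambda_1,\dots,\lambda_{s_0}$ in $\Delta(G)$ is completely reducible. The same holds for the closed convex hull.
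\end{thm}

\begin{proof}
The space $X$ and the integer $R$ do not depend on $M$. Embed $X$ in $V(G)$ by Lemma~\ref{lem:embed}. The points listed in Definition~\ref{defn:S} are non-zero, rational and computable from $M$. Their number $s_0$ is independent of $M$, and each lies in a set $X_i$ which is independent of $M$. After multiplying by positive integers, which does not change the cone they generate, they become cocharacters of fixed split maximal tori.

Given an automaton, form the system $M$ of Lemma~\ref{lem:system} and put $K=\cone(S(M))$. Both $K$ and its closure lie in $X$. If the automaton accepts a word, then $X_0\subseteq K$ by Proposition~\ref{prop:cr}, so $K$ and its closure are completely reducible. If it accepts no word, then the point $\one\in K$ has no opposite in the closure of $K$, by Proposition~\ref{prop:noncr} and Lemma~\ref{lem:cert}. So neither $K$ nor its closure is completely reducible. The result now follows from Theorem~\ref{thm:pfa}.
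\end{proof}

Call a subset of $\Delta(G)$ or $V(G)$ \emph{semialgebraic} if it meets every apartment in a semialgebraic set. We do not ask for any bound on the complexity of these intersections.

\begin{thm}
\label{thm:semialg}
Let $k$ be infinite, and let $G$ be a split simple $k$-group of rank at least $\rho_0$. Then there is a finite set of cocharacters of $G$ whose closed convex hull $\Sigma\subseteq\Delta(G)$ is not completely reducible, but such that every semialgebraic convex subset of $\Delta(G)$ containing these cocharacters is completely reducible.
\end{thm}

\begin{proof}
Embed $E\times X$ in $V(G)$ as in Lemma~\ref{lem:embed}. Let $S^+(M)$ consist of $S(M)$, a basis of $E$ made up of cocharacters, and the negatives of the basis vectors. If $M$ is persistent, then the closure of $\cone(S^+(M))$ is not completely reducible, because it contains $(0,\one)$ but no opposite of this point.

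Suppose the theorem is false. Then for each persistent $M$ there is a semialgebraic convex cone $K^+\supseteq S^+(M)$ which is not completely reducible. It contains $E$, but it cannot contain the apartment $E\times X_0$. So $K'=K^+\cap X$ has the following property:
\begin{itemize}
\item[$(\dagger)$] $K'$ is a semialgebraic convex cone in $X$ which contains $S(M)$ but not $X_0$.
\end{itemize}
For contracting $M$ there is no such cone, by Proposition~\ref{prop:cr}.

Realise each star as the union of the non-negative coordinate axes in $\RR^{|C|+1}$. Then $X$ and its operations are semialgebraic and defined over $\QQ$. Fix an integer $b$, and consider the statement that $(\dagger)$ holds for some $K'$ defined by a Boolean combination of at most $b$ polynomial inequalities of degree at most $b$ with real coefficients. This is a first-order sentence about the ordered field $\RR$, computable from $M$ and $b$. Its truth is decidable, by Tarski's theorem \cite{tarski}.

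Given an automaton, form the system $M$ of Lemma~\ref{lem:system}. Test these sentences for $b=1,2,\dots$, and in parallel search for an accepted word. Exactly one of the two searches succeeds, and this tells us whether some word is accepted. That contradicts Theorem~\ref{thm:pfa}.
\end{proof}

\begin{cor}
\label{cor:ball}
The set $\Sigma$ of Theorem~\ref{thm:semialg} lies in no polyhedral convex subset of $\Delta(G)$ which is not completely reducible. In particular, it lies in no closed ball of radius $\pi/2$.
\end{cor}

\begin{proof}
Polyhedral sets are semialgebraic. A closed ball of radius $\pi/2$ is convex, since $\Delta(G)$ is CAT(1). In each chamber it is defined by one linear inequality, and it contains no opposite of its centre.
\end{proof}

\begin{rems}
(i). Suppose $k$ is finite. Then $\Delta(G)$ is a finite complex. The smallest convex \emph{subcomplex} containing $\lambda_1,\dots,\lambda_{s_0}$ can be found, and tested for complete reducibility, by a finite search. So the undecidability in Theorem~\ref{thm:main} comes entirely from the passage from subcomplexes to subsets.

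(ii). Let $S_r$ be the set obtained from $S(M)$ by adjoining all non-negative combinations of pairs of points, $r$ times in succession. For contracting $M$, some $S_r$ contains an opposite of $\one$. For each given $r$ this can be tested by Tarski's theorem. Hence the least such $r$ is not bounded by any computable function of $M$.

(iii). The value of $\rho_0$ given by the proof is very large, and we have made no attempt to reduce it. In particular, our results say nothing about groups of exceptional type.
\end{rems}

\end{document}
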